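\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\SSP}{\textsc{Strictly Shortest Paths}}
\newcommand{\tstart}{\mathsf{start}}
\newcommand{\tin}{\mathsf{in}}
\newcommand{\tout}{\mathsf{out}}
\newcommand{\tback}{\mathsf{back}}
\newcommand{\tcross}{\mathsf{cross}}
\newcommand{\defproblem}[3]{
  \medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
  #1\\ {\bf Input:} #2\\ {\bf Task:} #3
  \end{minipage}}\medskip}

\begin{document}

\title{Parameterized Complexity of Strictly Shortest Path Problems}
\author{Claude}
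\date{Autonomous unpublished manuscript}
\maketitle
\sloppy

\begin{abstract}
The \textsc{Next-to-Shortest Path} problem asks for a shortest simple $(s,t)$-path among those that are strictly longer than the distance from $s$ to $t$. For digraphs with positive weights, its complexity was unknown for almost thirty years, until Chen, Wein, and Zhang gave a polynomial algorithm in 2025. In the more general \SSP{} problem, one has to find the $k$ smallest \emph{distinct} lengths of simple $(s,t)$-paths, together with a path of each length.

Our main result is that \SSP{} on digraphs is solvable in polynomial time for every fixed $k$. The weights may be arbitrary as long as every directed cycle has positive weight. The proof is an ``above guarantee'' exchange argument: if only a few lengths lie below the length of a path, then the path has only a few contacts with the alternative routes for its initial part.

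We also prove that the problem is W[1]-hard when parameterized by $k$, even with unit weights. Hence the degree of the polynomial has to grow with $k$ unless $\mathrm{FPT}=\mathrm{W}[1]$.
\end{abstract}

\section{Introduction}

The \textsc{Next-to-Shortest Path} problem, also called the strictly second-shortest path problem, arose in the 1990s in the design of hardware for processing data streams (see~\cite{LalgudiP97,ChenWZ25}). Given a weighted digraph with terminals $s$ and $t$, one has to find a simple $(s,t)$-path that is as short as possible without being a shortest path. The word ``strictly'' refers to the treatment of ties: paths of equal length count only once. This separates the problem from the classical listing of $k$ shortest paths~\cite{Yen71}, which may go through exponentially many paths of minimum length before it meets a longer one. Asking in the same way for the third length, the fourth length, and so on, gives the following problem.

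\defproblem{\SSP}{A digraph $G$ with rational arc weights $w$ such that every directed cycle has positive weight, vertices $s,t\in V(G)$, and a positive integer $k$.}{Find the $k$ smallest elements of the set $\{w(P)\mid P\text{ is a simple }(s,t)\text{-path}\}$, or all its elements if there are fewer than $k$, and a path for each of them.}

\noindent
The condition on cycles holds in particular when all weights are positive. \textsc{Next-to-Shortest Path} is the case $k=2$. For unrestricted $k$ the problem is NP-hard, because with unit weights and $k=|V(G)|$ the output reveals whether there is a Hamiltonian $(s,t)$-path.

\medskip\noindent\textbf{Previous work.}
Lalgudi and Papaefthymiou~\cite{LalgudiP97} proved that the case $k=2$ is NP-hard for digraphs with non-negative weights, so the condition on cycles cannot be dropped. For positive weights and $k=2$, Krasikov and Noble~\cite{KrasikovN04} gave a polynomial algorithm for undirected graphs and conjectured that the directed problem is NP-hard. Wu and Wang~\cite{WuW15} solved the case $k=2$ on planar digraphs. Chen, Wein, and Zhang~\cite{ChenWZ25} finally solved it on all positively weighted digraphs, in time $\cO(n^4m^3\log n)$ for $n$ vertices and $m$ arcs; see Li~\cite{Li26} for subsequent work on this case. We know of no polynomial algorithm on general digraphs for any $k\geq 3$, even with unit weights.

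Several related problems have been studied. Bez\'akov\'a et al.~\cite{BezakovaCDF19} showed that finding a path of length exactly $\dist(s,t)+k$ in an unweighted digraph is fixed-parameter tractable in $k$. They also introduced \textsc{Longest Detour}, where the length has to be at least $\dist(s,t)+k$; see~\cite{FominGLSSS23} for its directed version. These problems measure the excess of a path numerically, whereas already the second length can exceed the first by an arbitrary amount. Berger, Seymour, and Spirkl~\cite{BergerSS21} showed how to find an induced path that is not a shortest path in an undirected graph. Amiri~\cite{Amiri26} recently gave a polynomial algorithm for a fixed number of disjoint shortest paths in a digraph. This does not directly apply here, since even a next-to-shortest path need not split into a bounded number of shortest paths.

\medskip\noindent\textbf{Our results.}
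We settle the complexity of \SSP{} for every fixed $k$. In Section~\ref{sec:xp}, we show that the problem can be solved with $n^{g(k)}$ arithmetic operations for a computable function $g$. Our bound on $g$ grows like a tower of exponentials, and we have not tried to optimize it.

The plan of the algorithm has a parallel in the work of Fomin, Golovach, Karpov, and Kulikov~\cite{FominGKK15} on \textsc{Secluded Steiner Tree} parameterized above the size of an optimum Steiner tree. Their exchange argument~\cite[Lemma~2]{FominGKK15} shows that a solution close to the guarantee, however large it is, touches its surroundings in a bounded number of places. Further contacts could be used as shortcuts and would give a tree below the guarantee. Once these places are identified, the rest of the solution is recovered by connectivity computations.

We measure the distance from the guarantee by the \emph{rank} of a path, that is, the number of lengths below its own. The role of the surroundings is played by the alternative shortest routes for pieces of the initial part of the path. We prove that many contacts with these routes would produce many different smaller lengths. We then guess the contacts, reconstruct an initial part, delete it, and continue with an instance of smaller rank. The idea of pinning down shortest subpaths by a few vertices, so that any disjoint replacements fit the rest of the solution, was used for $k=2$ in~\cite{ChenWZ25} and for induced paths in~\cite{BergerSS21}. The new ingredient is the bound on the contacts for arbitrary rank (Lemmas~\ref{lem:clean} and~\ref{lem:comb}).

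In~\cite{FominGKK15} the critical places are found by random separation, which gives an FPT algorithm, while we enumerate them. In Section~\ref{sec:hard}, we show that this difference is inherent: \SSP{} is W[1]-hard when parameterized by $k$, even on digraphs with unit weights.

\section{Basic definitions and preliminaries}\label{sec:defs}

All digraphs are finite and have no loops or parallel arcs, and $n$ is the number of vertices. Paths are directed and simple, and may consist of one vertex. Disjoint means vertex-disjoint. If $u$ precedes $v$ on a path $P$, or $u=v$, then $P[u,v]$ is the subpath from $u$ to $v$. The \emph{length} $w(P)$ is the total weight of the arcs of $P$. We refer to~\cite{CyganFKLMPPS15} for the classes FPT, XP and W[1].

We use the following classical results.

\begin{proposition}[\cite{FortuneHW80}]\label{prop:dag}
Given an acyclic digraph and $z$ pairs of vertices $(u_i,v_i)$, one can in time $n^{\cO(z)}$ find pairwise disjoint $(u_i,v_i)$-paths, $1\leq i\leq z$, or report that they do not exist.
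\end{proposition}

\begin{proposition}[\cite{ErdosS35,Ramsey30}]\label{prop:ramsey}
Every sequence of $R^2$ distinct numbers has a monotone subsequence of length $R$. There is a computable function $R(N,c)$ such that for every coloring of the triples of an $R(N,c)$-element set with $c$ colors, some $N$-element subset has all its triples of the same color.
\end{proposition}

Consider an instance of \SSP{} in which every vertex is reachable from $s$. The \emph{slack} of an arc $uv$ is
\[
\sigma(uv)=\dist(s,u)+w(uv)-\dist(s,v)\geq 0,
\]
and the slack $\sigma(Q)$ of a path or cycle $Q$ is the sum of the slacks of its arcs. Every $(s,t)$-path $P$ satisfies $w(P)=\dist(s,t)+\sigma(P)$. An arc or a walk is \emph{tight} if its slack is zero. The slack of a directed cycle equals its weight, so the tight arcs form an acyclic digraph. We fix a topological numbering $h$ of this digraph and call $h(v)$ the \emph{height} of $v$. Heights strictly increase along tight arcs. In particular, \emph{every tight walk is a path}, and a path that ends lower than it starts has positive slack.

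The \emph{rank} of an $(s,t)$-path $P$ is the number of distinct values $\sigma(P')<\sigma(P)$ taken by $(s,t)$-paths $P'$. Our task is thus to find a path of each rank $0,\ldots,k-1$ that occurs.

Deleting the non-tight arcs of $P$ splits it into tight subpaths $S_0,\ldots,S_q$, numbered along $P$. We call them the \emph{segments} of $P$. The \emph{index} of a vertex $v$ of $S_i$ is $\ind(v)=i$. If $u$ and $v$ lie in the same segment and $h(u)\leq h(v)$, then $P[u,v]$ is a tight $(u,v)$-path. If $\ind(u)<\ind(v)$, then $\sigma(P[u,v])>0$.

\section{XP-algorithm for the problem parameterized by the number of lengths}\label{sec:xp}

In this section we prove that \SSP{} is polynomial for fixed $k$. We first establish the structural properties of paths of small rank. In Lemmas~\ref{lem:clean}--\ref{lem:replace}, the digraph, the terminals and the heights are fixed.

Let $P$ be an $(s,t)$-path with segments $S_0,\ldots,S_q$. An \emph{ear} of $P$ is a tight path with both ends in $S_0$. It may intersect $P$ arbitrarily. An ear $Z$ is \emph{below} an ear $Z'$ if the last vertex of $Z$ is lower than the first vertex of $Z'$; such ears are disjoint. A \emph{comb} of $P$ is a family of ears with a \emph{mark} $x_Z\in V(Z)\cap V(P)$ on each ear $Z$, such that
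\begin{itemize}
\item of any two ears, one is below the other, and
\item the marks lie in pairwise distinct segments, none of which is $S_0$.
\end{itemize}
The \emph{size} of a comb is the number of its ears. Our aim is to bound it by a function of the rank.

Given integers $a$ and $b$ with $a\geq 0$, we call a segment $S_i$ and its vertices \emph{inner} if $a<i<b$, and \emph{outer} otherwise. Vertices outside $P$ are neither inner nor outer. A \emph{pass} of an ear is a subpath whose ends are outer, which has no other outer vertex, and which contains an inner vertex. The ends of an ear are outer, so each inner vertex of an ear lies on exactly one of its passes.

The first lemma uses shortcuts to bring a large comb into a simple form.

\begin{lemma}\label{lem:clean}
Let $r,\mu,\nu\geq 1$ and $\lambda=2\mu+1$. Suppose that no $(s,t)$-path of rank at most $r-1$ has a comb of size $\mu$, and that an $(s,t)$-path $P$ of rank at most $r$ has a comb of size $r(\nu+4\mu)$. Then there are $0\leq a<b$ and a comb of $P$ of size $\nu$ such that
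\begin{itemize}
\item[i)] all marks are inner,
\item[ii)] the ears together meet at most $\lambda$ outer segments,
\item[iii)] every pass starts at index at least $b$ and ends at index at most $a$, and the indices of its vertices on $P$ do not increase along it, and
\item[iv)] every ear has at most $2\lambda$ passes.
\end{itemize}
\end{lemma}

\begin{proof}
For each ear $Z$ of the given comb, consider the ears that contain $x_Z$ and whose heights lie between the heights of the ends of $Z$. Replace $Z$ by one of them that has the fewest arcs outside $P$ and, subject to this, the fewest arcs. We still have a comb. Now every ear $Z$ meets $S_0$ only in its ends, and it has the following property.
\begin{itemize}
\item[$(*)$] If $u$ precedes $v$ on $Z$, both lie in the same segment, and $x_Z$ is not an internal vertex of $Z[u,v]$, then $Z[u,v]=P[u,v]$.
\end{itemize}
Indeed, otherwise $Z[u,v]$ has an arc outside $P$, and substituting the tight path $P[u,v]$ for it gives a better ear.

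A \emph{bridge} of $Z$ is a subpath with distinct ends on $P$ that has no internal vertex on $P$ and is not an arc of $P$. Thus $Z$ is a concatenation of bridges and arcs of segments. By $(*)$, the ends of a bridge lie in different segments. A bridge $Q$ from $u$ to $v$ is \emph{forward} if $\ind(u)<\ind(v)$. In this case let $P_Q$ be the $(s,t)$-path obtained from $P$ by replacing $P[u,v]$ with $Q$. Since $\sigma(P_Q)<\sigma(P)$, the rank of $P_Q$ is at most $r-1$.

Each ear has exactly one bridge $Q$ that starts in $S_0$, namely its first bridge. This bridge is forward, and $\sigma(P_Q)$ determines the segment in which it ends. So at most $r$ segments occur in this way. We keep a family $\cZ$ of $\nu+4\mu$ ears whose first bridges end in the same segment $S_e$. Among the forward bridges of the ears of $\cZ$, let $a$ be the largest index of a first vertex and let $b$ be the smallest index of a last vertex.

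\begin{claim}
After discarding at most $2\mu-1$ ears of $\cZ$, the remaining ears together meet at most $\lambda$ outer segments.
\end{claim}

\begin{proof}[Proof of the claim]
A \emph{matching} is a set of pairs, each consisting of an ear and a segment met by it, in which no ear and no segment is repeated.

Suppose that $a\geq 2$, and let $Q$ be a forward bridge that starts in $S_a$. Then $S_0,\ldots,S_{a-1}$ are the first segments of $P_Q$, and all members of $\cZ$ are ears of $P_Q$. A matching of size $\mu$ between $\cZ$ and $S_1,\ldots,S_{a-1}$ would give a comb of $P_Q$ of size $\mu$. Hence a maximal such matching has at most $\mu-1$ pairs. We discard its ears. By maximality, the other ears meet at most $\mu-1$ of the segments $S_1,\ldots,S_{a-1}$.

Next we choose a forward bridge $Q$ that ends in $S_b$. If $b=e$, we take the first bridge of the highest ear $Z^*$ of $\cZ$. Otherwise we take any such bridge, and it does not start in $S_0$. In both cases, every ear of $\cZ\setminus\{Z^*\}$ has its ends in the first segment of $P_Q$, and $S_{b+1},\ldots,S_q$ are other segments of $P_Q$. We discard $Z^*$ and, as before, the at most $\mu-1$ ears of a maximal matching between $\cZ\setminus\{Z^*\}$ and $S_{b+1},\ldots,S_q$. The other ears meet at most $\mu-1$ of these segments.

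Counting also $S_0$, $S_a$ and $S_b$, we get at most $2(\mu-1)+3=\lambda$ outer segments.
\end{proof}

The marks lie in distinct segments, so at most $\lambda$ of the remaining ears have outer marks. We discard these ears too. At most $4\mu$ ears have been discarded in total, and we keep $\nu$ of the others. They satisfy (i) and (ii). In particular, an inner segment exists, so $a<b$.

By the choice of $a$ and $b$, no forward bridge has an inner end. Every bridge contained in a pass has an inner end, and therefore decreases the index. This gives (iii).

For (iv), suppose that three passes of an ear $Z$ start in the same segment, at vertices $v,v',v''$ in this order. The mark is an internal vertex of at most one of $Z[v,v']$ and $Z[v',v'']$. By $(*)$, one of these two paths lies in the outer segment containing $v$. This is impossible, because each of them contains a pass. So at most two passes of $Z$ start in each outer segment, and (iv) follows from (ii).
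\end{proof}

The next lemma is the exchange argument on which the algorithm rests.

\begin{lemma}\label{lem:comb}
There is a computable function $f$, independent of the instance, such that no $(s,t)$-path of rank at most $r$ has a comb of size $f(r)$.
\end{lemma}

\begin{proof}
We use induction on $r$. A path of rank $0$ is tight and has a single segment, so we can put $f(0)=1$. For $r\geq 1$, let
\[
\mu=f(r-1),\quad \lambda=2\mu+1,\quad N=4r+6,\quad R=R(N,2^{4\lambda}),\quad f(r)=r(\lambda^3R^2+4\mu).
\]
Suppose that a path $P$ of rank at most $r$ has a comb of size $f(r)$. We will construct $r+1$ paths from $s$ to $t$ with distinct slacks smaller than $\sigma(P)$, which is a contradiction.

Apply Lemma~\ref{lem:clean} with $\nu=\lambda^3R^2$. For an ear $Z$ of the resulting comb, let the pass containing $x_Z$ start in $S_\alpha$ and end in $S_\beta$, and let $S_\gamma$ be the last segment of $P$ met by $Z$. Then $\beta\leq a<b\leq\alpha\leq\gamma$, so these segments are outer. By (ii), some $R^2$ ears have the same triple $(\alpha,\beta,\gamma)$. Order them by the indices of their marks. By Proposition~\ref{prop:ramsey}, we can keep $R$ of them whose heights are monotone in this order. Denote them by $Z_1,\ldots,Z_R$, and the indices of their marks by $m_1<\cdots<m_R$.

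We color each triple $i<j<l$ by the pair $(A,A')$ of subsets of $\{1,\ldots,2\lambda\}$, where
\begin{align*}
A&=\{c\mid \text{the $c$-th pass of $Z_i$ has a vertex $v$ with } m_j\leq\ind(v)<m_l\},\\
A'&=\{c\mid \text{the $c$-th pass of $Z_l$ has a vertex $v$ with } m_i<\ind(v)\leq m_j\}.
\end{align*}
By Proposition~\ref{prop:ramsey}, after keeping $N$ ears and renumbering them $Z_1,\ldots,Z_N$, all triples have the same color $(A,A')$. We distinguish two cases.

\medskip\noindent{\bf Case 1.} $A\neq\emptyset$ or $A'\neq\emptyset$.

If $A\neq\emptyset$, we select the ears $Z_1,Z_2,Z_3$, and for each $4\leq j<N$ we form a \emph{zone} from the segments with indices in $[m_j,m_{j+1})$. Otherwise we select $Z_{N-2},Z_{N-1},Z_N$, and form the zones from the index ranges $(m_j,m_{j+1}]$ for $1\leq j\leq N-4$. Either way we have $N-4=4r+2$ consecutive zones, which together form a subpath $W$ of $P$ with only inner vertices. Since all triples have the same color, each pass of a selected ear either meets every zone or is disjoint from $W$. We call the passes of the first kind \emph{dense}. Each selected ear has a dense pass. Let $Y_1,Y_2,Y_3$ be the selected ears, from the lowest to the highest.

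Let $\Pi$ be the tight path that follows $S_0$ from $s$ to the first vertex of $Y_1$, and then follows $Y_1$ to the end of its first dense pass.

Choose a vertex $u$ of $Y_3$ in $S_\gamma$. Consider the tight path that traverses $Y_2$, follows $S_0$ to the first vertex of $Y_3$, and follows $Y_3$ to $u$. As $u$ is outer, this path does not stop inside a pass. Let $\Pi'$ consist of its part from the beginning of its last dense pass to $u$, followed by $P[u,t]$.

A vertex of $P[u,t]$ other than $u$ either lies in $S_\gamma$ and is higher than $u$, or lies in a later segment, which no ear meets. Hence $\Pi'$ is a path and $P[u,t]$ avoids $\Pi$. The rest of $\Pi'$ is higher than all of $\Pi$. So $\Pi$ and $\Pi'$ are disjoint, and each of them meets $W$ only in one dense pass.

Group the zones into $2r+1$ pairs of consecutive zones. Let $U_1,\ldots,U_{2r+1}$ be the corresponding subpaths of $P$, numbered \emph{against} the direction of $P$. By (iii), all vertices of $\Pi$ in $U_i$ precede on $\Pi$ all its vertices in $U_{i+1}$, and the same holds for $\Pi'$. Both $\Pi$ and $\Pi'$ meet both zones of $U_i$. Hence $U_i$ has a subpath $N_i$ with no internal vertex on $\Pi\cup\Pi'$ that leads from $\Pi$ to $\Pi'$ if $i$ is odd, and from $\Pi'$ to $\Pi$ if $i$ is even. For even $i$, the path $N_i$ ends lower than it starts, so $\sigma(N_i)>0$.

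For $0\leq j\leq r$, let $P_j$ start along $\Pi$, change between $\Pi$ and $\Pi'$ along $N_1,\ldots,N_{2j+1}$ in turn, and finally follow $\Pi'$ to $t$. It uses disjoint subpaths of $\Pi$ and of $\Pi'$, so it is an $(s,t)$-path, and
\[
\sigma(P_j)=\sigma(N_1)+\cdots+\sigma(N_{2j+1})+\sigma(P[u,t]).
\]
These $r+1$ values strictly increase with $j$. They are smaller than $\sigma(P)$, because all non-tight arcs of $P_j$ belong to $P$, and $P_j$ omits the non-tight arc of $P$ that leaves $S_0$.

\medskip\noindent{\bf Case 2.} $A=A'=\emptyset$.

Put $m_0=-\infty$ and $m_{N+1}=+\infty$. The colors of the triples $(i,i+1,N)$ and $(1,i-1,i)$, where these exist, show that for every vertex $v$ of $Z_i$ on $P$,
\begin{equation}\label{eq:local}
m_1<\ind(v)<m_N\quad\text{implies}\quad m_{i-1}<\ind(v)<m_{i+1}.
\end{equation}
Let $W$ be the subpath of $P$ formed by the segments with indices in $[m_3,m_{N-2}]$. By~\eqref{eq:local}, the ears $Z_1,Z_2,Z_{N-1},Z_N$ avoid $W$. By monotonicity, they are the two lowest and the two highest ears. Let $Y$ be the lowest ear, $Y'$ the second highest, and $Y''$ the highest. Choose a vertex $u$ of $Y''$ in $S_\gamma$.

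Let $F_i$ be the pass of $Z_i$ that contains its mark. Let $y$ be the last vertex of $W$ that lies on $F_4$. For $j\in\{6,8,\ldots,2r+6\}$, let $y_j$ be the first vertex of $W$ that lies on $F_j$. It exists because $j\leq N-2$. By~\eqref{eq:local},
\begin{equation}\label{eq:order}
\ind(y)<\ind(y_6)<\ind(y_8)<\cdots<\ind(y_{2r+6}).
\end{equation}
Let $P_j$ be the concatenation of the following four paths.
\begin{itemize}
\item[a)] The tight path that follows $S_0$ from $s$ to the first vertex of $Y$, follows $Y$ to a vertex of $S_\alpha$, follows $S_\alpha$ to the first vertex of $F_4$, and follows $F_4$ to $y$.
\item[b)] The path $P[y,y_j]$.
\item[c)] The tight path that follows $F_j$ from $y_j$ to its last vertex, follows $S_\beta$ to a vertex of $Y'$, follows $Y'$ to its last vertex, follows $S_0$ to the first vertex of $Y''$, and follows $Y''$ to $u$.
\item[d)] The path $P[u,t]$.
\end{itemize}
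The moves along segments are possible because each goes from a lower vertex to a higher one.

We verify that $P_j$ is a path. All of (a) is lower than $Y'$, and all of (c) is higher than $Y$. So a common vertex of (a) and (c) would lie on the used part of $S_\alpha$ or $F_4$, and also on the used part of $F_j$ or $S_\beta$. This is impossible: $\alpha\neq\beta$, the passes $F_4$ and $F_j$ are disjoint, the only outer vertex on the used part of $F_4$ is in $S_\alpha$, and the only outer vertex on the used part of $F_j$ is in $S_\beta$.

Part (b) lies in $W$, which (a) and (c) meet only on $F_4$ and $F_j$, respectively. By the choice of $y$ and $y_j$, part (b) shares only its ends with them. Finally, every vertex of (d) other than $u$ is outer, and is either higher than $u$ or in a segment after $S_\gamma$. Hence it lies on none of the other parts.

We have $\sigma(P_j)=\sigma(P[y,y_j])+\sigma(P[u,t])$. These $r+1$ values are distinct by~\eqref{eq:order}, and they are smaller than $\sigma(P)$ for the same reason as in Case~1.
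\end{proof}

We now turn the bound on combs into a statement that an algorithm can use: the first segment belongs to a small system of subpaths that can be rerouted without looking at the rest of the path.

\begin{lemma}\label{lem:replace}
Let $P$ be an $(s,t)$-path of rank at most $r$. There are pairwise disjoint tight subpaths $Q_1,\ldots,Q_z$ of $P$ and an integer $p$, with $p\leq z\leq 2f(r)^2$, such that
\begin{itemize}
\item[i)] $Q_1,\ldots,Q_p$, in this order, partition the vertices of the first segment $S_0$, and
\item[ii)] if $Q'_1,\ldots,Q'_z$ are any pairwise disjoint tight paths, where $Q_i'$ has the same ends as $Q_i$, then replacing every $Q_i$ by $Q'_i$ turns $P$ into an $(s,t)$-path of the same length.
\end{itemize}
\end{lemma}

\begin{proof}
Write $f=f(r)$. For a subpath $J$ of $S_0$, let $I(J)$ be the set of all vertices on tight paths from the first to the last vertex of $J$. Since tight walks are paths, $I(J)$ is \emph{convex}: it contains every tight path whose ends it contains.

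We partition $S_0$ greedily into consecutive subpaths $J_1,\ldots,J_p$. Each time we take the longest initial subpath $J$ of the remainder such that $I(J)$ meets at most $f$ segments. A single vertex always qualifies.

Suppose that $p\geq 2f$. For odd $i\leq 2f-1$, let $J_i^+$ be $J_i$ extended by the first vertex of $J_{i+1}$. Then $I(J_i^+)$ meets at least $f$ segments other than $S_0$. So we can choose vertices $x_i\in I(J_i^+)$, one for each of these $f$ values of $i$, in pairwise distinct segments other than $S_0$. Take a tight path through $x_i$ between the ends of $J_i^+$. These paths form a comb of size $f$, contrary to Lemma~\ref{lem:comb}. Hence $p<2f$.

The sets $I(J_i)$ occupy disjoint ranges of heights, and $I(J_i)$ intersects $S_0$ exactly in $J_i$. By convexity, each segment that meets $I(J_i)$ intersects it in a subpath. Let $Q_1,\ldots,Q_z$ be all these subpaths over all $i$, numbered so that $Q_i=J_i$ for $i\leq p$. Then $z\leq pf<2f^2$, and (i) holds.

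The paths $Q_1,\ldots,Q_z$ contain exactly those vertices of $P$ that lie in $I=I(J_1)\cup\cdots\cup I(J_p)$. By convexity, all paths $Q_i'$ lie in $I$. Hence they avoid the vertices of $P$ that are not replaced, and the result of the replacement is a path. It has the same non-tight arcs as $P$, and therefore the same length.
\end{proof}

We can now prove our main theorem.

\begin{theorem}\label{thm:xp}
There is a computable function $g$ such that \SSP{} can be solved on $n$-vertex digraphs by a deterministic algorithm that performs $n^{g(k)}$ arithmetic operations. In particular, the problem is solvable in polynomial time for every fixed $k$.
\end{theorem}

\begin{proof}
We give a recursive algorithm that, on input $(G,s,t,r)$, returns one $(s,t)$-path of each rank at most $r$ that occurs. The theorem follows by taking $r=k-1$.

\paragraph{Description of the algorithm}
The algorithm collects $(s,t)$-paths in a list $\mathcal{L}$.

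\medskip\noindent{\bf Step 1.}
If $s=t$, return the one-vertex path. Delete the vertices that are not reachable from $s$; if $t$ is among them, return the empty list. Compute the distances from $s$ and the acyclic digraph $D$ of tight arcs. Put a shortest $(s,t)$-path in $\mathcal{L}$. If $r=0$, return $\mathcal{L}$.

\medskip\noindent{\bf Step 2.}
Go through all choices of integers $1\leq p\leq z\leq 2f(r)^2$, pairs of vertices $(u_1,v_1),\ldots,(u_z,v_z)$, and a vertex $s'$, such that $u_1=s$, and $v_1u_2,\ldots,v_{p-1}u_p$ and $v_ps'$ are arcs of $G$. For each choice, do the following.
\begin{itemize}
\item Use Proposition~\ref{prop:dag} to find disjoint $(u_i,v_i)$-paths $Q_1',\ldots,Q_z'$ in $D$. If there are none, skip this choice.
\item Let $C$ be the path obtained by joining $Q'_1,\ldots,Q'_p$ with the arcs $v_iu_{i+1}$. If $C$ contains $s'$ or $t$, skip this choice.
\item Call the algorithm on $(G-V(C),s',t,r-1)$. For every returned path $Q$, add to $\mathcal{L}$ the concatenation of $C$, the arc $v_ps'$, and $Q$.
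\end{itemize}

\noindent{\bf Step 3.}
Return one path of $\mathcal{L}$ for each of the $r+1$ smallest lengths that occur in $\mathcal{L}$, or for each such length if there are fewer.

\paragraph{Correctness of the algorithm}
Every member of $\mathcal{L}$ is an $(s,t)$-path. So it suffices to prove, by induction on $r$, that for every $(s,t)$-path $P$ of rank at most $r$, the list contains a path of length $w(P)$. For rank $0$ this is ensured by Step~1.

Let the rank of $P$ be positive, and apply Lemma~\ref{lem:replace}. Consider the choice in Step~2 in which $(u_i,v_i)$ are the ends of $Q_i$ and $s'$ is the vertex that follows $S_0$ on $P$. The paths $Q_i$ are disjoint and tight, so the algorithm finds some paths $Q_1',\ldots,Q_z'$. By Lemma~\ref{lem:replace}, there is an $(s,t)$-path $P'$ of length $w(P)$ that begins with $C$ and continues with the non-tight arc $v_ps'$. In particular, this choice is not skipped, and $P'[s',t]$ is a path in $G-V(C)$.

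Every $(s',t)$-path in $G-V(C)$ extends, by $C$ and $v_ps'$, to an $(s,t)$-path of positive slack in $G$. Hence distinct lengths below $w(P'[s',t])$ in the recursive instance give distinct lengths strictly between $\dist(s,t)$ and $w(P)$ in $G$. There are at most $r-1$ of these, so $P'[s',t]$ has rank at most $r-1$ in the recursive instance. By induction, the recursive call returns a path of length $w(P'[s',t])$, and a path of length $w(P)$ is added to $\mathcal{L}$.

Step~2 considers $n^{\cO(f(r)^2)}$ choices. Each takes $n^{\cO(f(r)^2)}$ operations and one recursive call. The total number of operations is therefore $n^{\cO(1+f(1)^2+\cdots+f(r)^2)}$. All numbers that are computed are signed sums of $\cO(n)$ input weights, so they have polynomial size.
\end{proof}

Theorem~\ref{thm:xp} also applies to undirected graphs with positive weights, by replacing each edge with two opposite arcs. It gives the $k$ smallest distinct weights of directed cycles as well. If a cycle has one of these weights and contains the arc $uv$, then its remaining part has one of the $k$ smallest lengths of $(v,u)$-paths, so it is enough to run the algorithm once for each arc.

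\section{Hardness of the problem parameterized by the number of lengths}\label{sec:hard}

In this section we show that the exponent in Theorem~\ref{thm:xp} cannot be made independent of $k$ unless $\mathrm{FPT}=\mathrm{W}[1]$.

We reduce from \textsc{Grid Tiling with $\leq$}. An instance has a non-empty set $T_c\subseteq\{1,\ldots,p\}^2$ of \emph{tiles} for each \emph{cell} $c\in\{1,\ldots,d\}^2$. Let $e_1=(1,0)$ and $e_2=(0,1)$. The question is whether one tile can be chosen from each cell so that, whenever $c$ and $c+e_\delta$ are cells and $\delta\in\{1,2\}$, the $\delta$-th coordinate of the tile of $c$ is at most that of the tile of $c+e_\delta$. This problem is W[1]-hard when parameterized by $d$~\cite[Section~14.4]{CyganFKLMPPS15}. As in the reduction of Slivkins~\cite{Slivkins10} for disjoint paths in acyclic digraphs, we encode a choice by the position of a gap that a path leaves in a row of vertices.

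\begin{theorem}\label{thm:hard}
It is $\mathrm{W}[1]$-hard, when parameterized by $k$, to decide whether a given integer is among the $k$ smallest distinct lengths of $(s,t)$-paths in a digraph with unit weights.
\end{theorem}

\begin{proof}
Number the tiles of $T_c$ by $1,\ldots,|T_c|$, and let $\val_c^\delta(\tau)$ be the $\delta$-th coordinate of tile $\tau$. Fix a linear order of the cells. The digraph $G$ consists of $s$, $t$, disjoint paths called \emph{rows}, and \emph{special} arcs. We write $X[i]$ for the $i$-th vertex of a row $X$. For $\delta\in\{1,2\}$, there is a row $X_c^\delta$ with $3|T_c|$ vertices for each cell $c$, and a row $L_c^\delta$ with $2p$ vertices for each $c\in\mathbb{Z}^2$ such that $c$ or $c+e_\delta$ is a cell.

Each cell $c$ owns ten \emph{types} of special arcs. Below, $\delta\in\{1,2\}$, and $\tau$ ranges over the tiles of $c$.
\begin{itemize}
\item[i)] $\tstart^1$ is one arc to $L^1_c[1]$. It comes from the last vertex of $X^1_{c'}$, where $c'$ is the previous cell, or from $s$ if $c$ is the first cell.
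\item[ii)] $\tstart^2$ is one arc from the last vertex of $X_c^2$ to $L_c^2[1]$.
\item[iii)] $\tin^\delta$ consists of the arcs from $L_c^\delta[2\val_c^\delta(\tau)-1]$ to $X_c^\delta[3\tau-1]$.
\item[iv)] $\tout^\delta$ consists of the arcs from $X_c^\delta[3\tau-1]$ to $L_{c-e_\delta}^\delta[2\val_c^\delta(\tau)]$.
\item[v)] $\tback^\delta$ is one arc from the last vertex of $L_{c-e_\delta}^\delta$ to $X_c^\delta[1]$.
\item[vi)] $\tcross^\delta$ consists of the arcs from $X_c^\delta[3\tau-2]$ to $X_c^{3-\delta}[3\tau]$.
\end{itemize}
One more type consists of an arc from the last vertex of $X^1_c$ to $t$, where $c$ is the last cell. So there are $z=10d^2+1$ types. The \emph{exit arc} of a cell $c$ is the special arc that leaves the last vertex of $X^1_c$.

\begin{claim}\label{cl:types}
The tiling instance has a solution if and only if $G$ has an $(s,t)$-path with exactly one arc of each type.
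\end{claim}

\begin{proof}[Proof of the claim]
Suppose that the tiles $\tau_c$ form a solution. Go through the cells in order. In cell $c$, use the special arcs
\begin{equation}\label{eq:tour}
\tstart^1,\ \tin^1,\ \tout^1,\ \tback^1,\ \tcross^1,\ \tstart^2,\ \tin^2,\ \tout^2,\ \tback^2,\ \tcross^2
\end{equation}
that correspond to $\tau_c$, moving along the rows between them, and then take the exit arc. The row $X_c^\delta$ is used in three disjoint parts: up to position $3\tau_c-2$, at position $3\tau_c-1$, and from position $3\tau_c$ on. The row $L_c^\delta$ is used by $c$ up to position $2\val_c^\delta(\tau_c)-1$, and by $c+e_\delta$ from position $2\val_{c+e_\delta}^\delta(\tau_{c+e_\delta})$ on. These parts are disjoint because the tiles form a solution. So we obtain the required path.

Conversely, let $P$ be a path with exactly one arc of each type. A \emph{visit} is a maximal subpath of $P$ in a row. If a row is visited more than once, no visit contains both its first and its last vertex.

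Consider a row $L_c^\delta$ such that both $c$ and $c+e_\delta$ are cells. It has two visits. The visit entered by the arc $\tstart^\delta$ of $c$ contains the first vertex. So it is not left by the arc $\tback^\delta$ of $c+e_\delta$, and must be left by the arc $\tin^\delta$ of $c$. The other visit is entered by $\tout^\delta$ and left by $\tback^\delta$. The remaining rows $L_c^\delta$ have only one visit. Hence, in every cell, the next special arc after $\tstart^\delta$ is $\tin^\delta$, and the next one after $\tout^\delta$ is $\tback^\delta$.

Fix a cell $c$. All special arcs that enter $X_c^1$ or $X_c^2$ belong to $c$. Therefore, among the special arcs of $P$, each arc of $c$ other than $\tstart^1$ comes directly after an arc of $c$, and so does the exit arc of $c$. It follows that the ten arcs of $c$ are consecutive, begin with $\tstart^1,\tin^1$, and are followed by the exit arc. We show that their order is~\eqref{eq:tour}.

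The row $X_c^1$ has three visits. The first is entered by $\tin^1$, and the third is left by the exit arc. The visit entered by $\tback^1$ contains the first vertex of the row, so it is not the third and must be the second. It comes after $\tout^1$, which therefore ends the first visit. Hence the second visit is left by $\tcross^1$, and the third is entered by $\tcross^2$.

The row $X_c^2$ also has three visits. The one left by $\tstart^2$ contains the last vertex of the row, so it is not entered by $\tback^2$. It is not entered by $\tin^2$ either, as $\tin^2$ comes after $\tstart^2$. So it is entered by $\tcross^1$, and the first seven arcs are as in~\eqref{eq:tour}. The arc $\tcross^2$ is the last arc of $c$, which leaves $\tout^2,\tback^2$ for the eighth and ninth places.

Let $x_\delta$, $y_\delta$ and $y'_\delta$ be the tiles that correspond to the arcs $\tcross^\delta$, $\tin^\delta$ and $\tout^\delta$ of $P$ in cell $c$. The visits to $X_c^\delta$ occupy the positions up to $3x_\delta-2$, from $3y_\delta-1$ to $3y_\delta'-1$, and from $3x_{3-\delta}$ on. They are disjoint, so
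\[
x_1\leq y_1\leq y_1'\leq x_2\leq y_2\leq y_2'\leq x_1 .
\]
Thus all six are the same tile $\tau_c$. The disjointness of the two visits to $L_c^\delta$ gives $\val_c^\delta(\tau_c)\leq\val_{c+e_\delta}^\delta(\tau_{c+e_\delta})$, so these tiles form a solution.
\end{proof}

It remains to express the condition of Claim~\ref{cl:types} by a length. Number the types $1,\ldots,z$, and put
\[
\kappa_i=(z+1)^{z+1}+(z+1)^{i-1},\qquad k=\kappa_1+\cdots+\kappa_z .
\]
Suppose that non-negative integers $n_1,\ldots,n_z$ satisfy $\sum_i n_i\kappa_i=k$. Since $k<(z+1)^{z+2}$, we have $\sum_i n_i\leq z$. Comparing the digits in base $z+1$ then shows that every $n_i$ equals $1$.

Let $\pi(v)$ be the position of $v$ in its row, let $\pi(s)=\pi(t)=0$, and let $M$ be an integer larger than all values of $\pi$. Give weight $1$ to the arcs of the rows, and weight $M\kappa_i+\pi(v)-\pi(u)$ to each special arc $uv$ of type $i$. All weights are positive integers. The terms with $\pi$ telescope, so an $(s,t)$-path with $n_i$ arcs of type $i$ has length $M\sum_i n_i\kappa_i$. By Claim~\ref{cl:types}, the length $Mk$ occurs if and only if the tiling instance has a solution. All lengths are positive multiples of $M$, so $Mk$ occurs if and only if it is among the $k$ smallest lengths.

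Finally, replace each arc of weight $\ell$ by a path of $\ell$ arcs of unit weight. The number $k$ depends only on $d$, and the resulting digraph is constructed in time polynomial in $k$, $p$ and the number of tiles. Hence this is a parameterized reduction.
\end{proof}

\end{document}
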